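\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A short proof of the D'Angelo conjecture in the third gap interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ji and Yin that rational proper
holomorphic maps from $\BB^n$ to $\BB^{4n-6}$, $n\ge 7$, have degree at
most $3$. The proof finds a linear recurrence for the Taylor coefficients
of the map along a line, and it gives D'Angelo's bound for all target
dimensions up to $n(n-1)$.
\end{abstract}

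\section{Introduction}

Write $\BB^n$ for the unit ball of $\CC^n$, $n\ge 2$, and
$Rat(\BB^n,\BB^N)$ for the rational maps that send $\BB^n$ holomorphically
and properly into $\BB^N$. Such a map has the form $F=P/Q$, where
$P=(P_1,\dots,P_N)$ and the polynomials $P_1,\dots,P_N,Q$ have no common
factor. The largest of their degrees is the {\it degree} $\deg(F)$.

D'Angelo conjectured that $\deg(F)\le 2N-3$ when $n=2$, and that
\begin{equation}\label{conj}
\deg(F)\le \frac{N-1}{n-1}
\end{equation}
when $n\ge 3$. These bounds hold for monomial maps \cite{DKR03,LP12}, and
(\ref{conj}) holds for maps of geometric rank one \cite{HJX06}. Grundmeier
\cite{Gr26} has recently shown that both fail in general. One therefore
asks for which $N$ they remain valid.

The first answers followed the gap intervals
${\cal I}_k=\big(kn,\,(k+1)n-\frac{k(k+1)}{2}\big)$. The degree is $1$ for
$N\le 2n-2$ \cite{Fa86,Hu99}, and it is at most $2$ for $N\le 3n-3$,
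$n\ge 4$ \cite{HJ01,HJX06,AHJY16}. Ji and Yin \cite{JY19} reached the right
endpoint of ${\cal I}_3$ by proving $\deg(F)\le 3$ for $N=4n-6$, $n\ge 7$.
They use the normal forms of \cite{Hu03,HJX06}, the jet identities of
\cite{HJY14}, several earlier degree theorems, and a computation in four
cases. Chen, Gao, Yin and Yuan \cite{CGYY26} have since proved (\ref{conj})
without normal forms for $3\le n\le N<n^2+\binom{n-2}{2}$.

The purpose of this paper is to give a simpler proof of the theorem of Ji
and Yin. We obtain it in the following form.

\begin{thm}\label{mainthm}
Let $F\in Rat(\BB^n,\BB^N)$ with $n\ge 2$ and $N\le n(n-1)$. Then
$\deg(F)\le \frac{N-1}{n-1}$. In particular, every map in
$Rat(\BB^n,\BB^{4n-6})$ has degree at most $3$.
\end{thm}

The statement is not new. For $n\ge 3$ it is contained in
\cite[Theorem 1.2]{CGYY26}, and for $(n,N)=(3,6)$ it was also proved by
Al Helal \cite{AH26}.

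The closest earlier argument is that of \cite{CGYY26}. Let $s$ be the
dimension of the affine span of the image of a general line. Orthogonal
tangent lines give $(n-1)s\le N-1$, and the difficulty is to compare
$\deg(F)$ with $s$. In \cite[\S\S 2.2--2.3]{CGYY26} this is done by
differentiating the reflection identity, applying Cramer's rule as in
Meylan \cite{Me06}, and filtering a linear system by order of vanishing
along a moving hyperplane. That already covers $N=4n-6$, $n\ge 7$. In
\cite[\S 2.4]{CGYY26}, Cramer's rule and orders of vanishing are combined
with local frames for a family of subspaces defined by linear syzygies, to
show that $\deg(F)=s$ if $s<n$.

We keep the inequality $(n-1)s\le N-1$ and its proof, but need none of
these tools for the comparison. Instead we show that, when $s<n$, a linear
relation among the Taylor coefficients of $F$ along a line remains true
after all indices are raised by one. Any $s+1$ coefficients are dependent,
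so the coefficients obey a recurrence of order at most $s$. This bounds the
degree by $s$, as in Kronecker's classical rationality criterion. Two steps
in the proof of the shift property have counterparts in \cite{CGYY26}.
Identity (\ref{dZ}) is an explicit version of Lemma 2.4 there, which adapts
an idea of Kim and Zaitsev. The count of hyperplanes that we apply to an
auxiliary map is applied to $F$ itself in the proof of Lemma 2.6 there. For
the use of orthogonality to bound linear spans, see also Gao--Ng
\cite{GN21}.

Section 2 sets up the Taylor coefficients and collects three standard
facts. In Section 3 we derive Theorem \ref{mainthm} from the shift
property, Proposition \ref{shift}, which is proved in Section 4.

\section{Preliminaries}

Fix $F=P/Q\in Rat(\BB^n,\BB^N)$ in lowest terms, and put
$\la z,w\ra=\sum z_j\ov{w_j}$. Properness gives $|P|^2=|Q|^2$ on $\p\BB^n$.
The usual complexification of this identity is
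\begin{equation}\label{polar}
\la P(z),P(w)\ra=Q(z)\ov{Q(w)}\qquad\text{whenever }\la z,w\ra=1.
\end{equation}

For $p,v\in\CC^n$ with $Q(p)\ne 0$ and small $t\in\CC$, write
\[
F(p+tv)=F(p)+\sum_{k\ge 1}F_k(p,v)\,t^k .
\]
Each $F_k$ is a polynomial map in $(p,v)$ divided by a power of $Q(p)$, and
$F_k(p,0)=0$. Since
$\frac{\p}{\p v_j}F(p+tv)=t\frac{\p}{\p p_j}F(p+tv)$, we have
\begin{equation}\label{chain}
\frac{\p F_{k+1}}{\p v_j}=\frac{\p F_k}{\p p_j},\qquad
k\ge 1,\ \ 1\le j\le n.
\end{equation}
Define
\[
E(p,v)=\text{span}_{\CC}\{F_k(p,v):k\ge 1\}\subset\CC^N,\qquad
s=\max_{p,v}\,\dim E(p,v).
\]
If $\la w,p\ra=1$ and $\la w,v\ra=0$, then $\la p+tv,w\ra=1$. By
(\ref{polar}), $\la F(p+tv),P(w)\ra=\ov{Q(w)}$ is then independent of $t$.
Thus
\begin{equation}\label{orth}
P(w)\perp E(p,v)\qquad\text{whenever }\la w,p\ra=1\text{ and }\la w,v\ra=0.
\end{equation}

The first of our standard facts is the Zariski density of the unitary
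group, in the form used in \cite[\S 2.1]{CGYY26}.

\begin{lem}\label{frame}
Let $R(p,v)\not\equiv 0$ be a polynomial divided by a power of $Q(p)$. Then
$\CC^n$ has an orthonormal basis $p,v_1,\dots,v_{n-1}$ with $Q(p)\ne 0$ and
$R(p,v_j)\ne 0$ for all $j$.
\end{lem}

\begin{proof}
Let $R_0$ be the numerator of $R$. Then $\Pi=Q(p)\prod_j R_0(p,v_j)$ is a
nonzero polynomial in the matrix with columns $p,v_1,\dots,v_{n-1}$. If it
vanished on all unitary matrices, the entire function $\Pi(e^{iA})$ would
vanish for all Hermitian $A$, and hence for all $A$. So $\Pi$ would vanish
near the identity matrix, which is impossible.
\end{proof}

The other two facts come from elementary dimension theory; see
\cite[Chapters 2--3]{Mu76}.

\begin{itemize}
\item[(A)] {\it For $(p,v)$ in a nonempty Zariski open set, the rational map
$t\mapsto F(p+tv)$ has degree $\deg(F)$.} Indeed, homogenize
$P_1,\dots,P_N,Q$ to degree $\deg(F)$. These forms have no common factor, so
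their common zeros have codimension at least two in $\PP^n$, and a general
projective line avoids them.

\item[(B)] {\it If the Jacobian of a polynomial map $\CC^n\to\CC^N$ has rank
less than $n$ everywhere, then every nonempty fiber is infinite.} Indeed,
the closure of the image has dimension $r<n$, where $r$ is the maximal
rank, and every nonempty fiber has dimension at least $n-r$.
\end{itemize}

\section{Proof of Theorem \ref{mainthm}}

We first bound $s$, following \cite[Lemma 2.1]{CGYY26}.

\begin{lem}\label{span}
For every $F\in Rat(\BB^n,\BB^N)$ we have $1+(n-1)s\le N$.
\end{lem}

\begin{proof}
Apply Lemma \ref{frame} to a nonzero $s\times s$ minor of the matrix with
columns $F_1,F_2,\dots$. We get an orthonormal basis $p,v_1,\dots,v_{n-1}$
with $Q(p)\ne 0$ and $\dim E(p,v_j)=s$ for all $j$. By (\ref{orth}) with
$w=p$, the unit vector $F(p)$ is orthogonal to each $E(p,v_j)$. By
(\ref{orth}) with $w=p+tv_l$, $l\ne j$, we have $F(p+tv_l)\perp E(p,v_j)$
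for small $t$, and so $E(p,v_l)\perp E(p,v_j)$. Hence $\CC^N$ contains the
orthogonal sum $\CC F(p)\oplus E(p,v_1)\oplus\dots\oplus E(p,v_{n-1})$.
\end{proof}

The comparison of $\deg(F)$ with $s$ rests on the next proposition, which
we take for granted until Section 4.

\begin{prop}\label{shift}
Suppose that $s<n$, and let $c_1,\dots,c_m$ be polynomials in $(p,v)$. Then
\[
\sum_{k=1}^m c_kF_k\equiv 0\qquad\text{implies}\qquad
\sum_{k=1}^m c_kF_{k+1}\equiv 0 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Since $N\le n(n-1)$, Lemma \ref{span} gives $s\le\frac{N-1}{n-1}<n$. The
vectors $F_1,\dots,F_{s+1}$ are linearly dependent at every point, hence
over the field of rational functions of $(p,v)$. So there are polynomials
$c_1,\dots,c_{s+1}$, not all zero, with $\sum c_kF_k\equiv 0$. Repeated use
of Proposition \ref{shift} gives
\begin{equation}\label{rec}
\sum_{k=1}^{s+1}c_kF_{k+l}\equiv 0\qquad\text{for all } l\ge 0.
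\end{equation}
Choose $(p,v)$ as in (A) with some $c_k(p,v)\ne 0$, and put
\[
q(t)=\sum_{k=1}^{s+1}c_k(p,v)\,t^{s+1-k}.
\]
The left side of (\ref{rec}) is the coefficient of $t^{s+1+l}$ in
$q(t)F(p+tv)$. Thus both $q(t)\not\equiv 0$ and $q(t)F(p+tv)$ are
polynomial in $t$, of degree at most $s$. By (A),
\[
\deg(F)\le s\le\frac{N-1}{n-1}.
\]
Finally, $n(n-1)-(4n-6)=(n-2)(n-3)\ge 0$ for every integer $n$. So the
estimate applies to $N=4n-6$, where it gives
$\deg(F)\le\frac{4n-7}{n-1}<4$.
\end{proof}

\section{Proof of Proposition \ref{shift}}

\begin{proof}[Proof of Proposition \ref{shift}]
Put $Z=\sum c_kF_{k+1}$, so that $Z(p,v)\in E(p,v)$. By (\ref{chain}) and
the $p_j$-derivative of the relation $\sum c_kF_k\equiv 0$,
\begin{equation}\label{dZ}
\frac{\p Z}{\p v_j}
=\sum_k\Big(\frac{\p c_k}{\p v_j}F_{k+1}+c_k\frac{\p F_k}{\p p_j}\Big)
=\sum_k\Big(\frac{\p c_k}{\p v_j}F_{k+1}-\frac{\p c_k}{\p p_j}F_k\Big)
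\in E(p,v).
\end{equation}
Hence, for each $p$ with $Q(p)\ne 0$, the Jacobian of the polynomial map
$Z(p,\cdot):\CC^n\to\CC^N$ has rank at most $s<n$ everywhere.

Suppose that $Z\not\equiv 0$. Lemma \ref{frame}, applied to a nonzero
component of $Z$, gives orthonormal vectors $p,v_1$ with $Q(p)\ne 0$ and
$u:=Z(p,v_1)\ne 0$. By (B), the fiber
\[
\Gamma=\{v\in\CC^n: Z(p,v)=u\}
\]
is infinite. It is an algebraic set and does not contain $0$, because
$Z(p,0)=0$. It therefore meets each line through $0$ in a finite set, and
so it meets infinitely many such lines.

Now consider the polynomial $h(w)=\la P(w),u\ra$ on the affine space
\[
\Sigma=\{w\in\CC^n:\la w,p\ra=1\}.
\]
For $v\in\Gamma$ we have $u\in E(p,v)$, so $h$ vanishes on
$\Sigma\cap v^\perp$ by (\ref{orth}). If $v\notin\CC p$, this set is an
affine hyperplane of $\Sigma$. Its linear span is $v^\perp$, so it
determines the line $\CC v$. Thus $h$ vanishes on infinitely many
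hyperplanes of $\Sigma$, and hence on all of $\Sigma$.

Since $\Sigma$ contains the line $p+\CC v_1$, we obtain
$\la F(p+tv_1),u\ra=0$ for small $t$, and therefore $u\perp E(p,v_1)$. But
$u\in E(p,v_1)$, so $u=0$. This contradiction shows that $Z\equiv 0$.
\end{proof}

\begin{thebibliography}{CGYY26}

\bibitem[AH26]{AH26} A. Al Helal, Mapping the three-ball into the six-ball,
preprint, arXiv:2612.44754.

\bibitem[AHJY16]{AHJY16} J. Andrews, X. Huang, S. Ji and W. Yin, Mapping
$\BB^n$ into $\BB^{3n-3}$, Comm. Anal. Geom. 24 (2016), 279--300.

\bibitem[CGYY26]{CGYY26} J. Chen, Y. Gao, W. Yin and P. Yuan, Degree
estimates for rational proper maps between balls, preprint,
arXiv:2612.43394.

\bibitem[DKR03]{DKR03} J. P. D'Angelo, \v{S}. Kos and E. Riehl, A sharp bound
for the degree of proper monomial mappings between balls, J. Geom. Anal. 13
(2003), 581--593.

\bibitem[Fa86]{Fa86} J. Faran, The linearity of proper holomorphic maps
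between balls in the low codimension case, J. Differential Geom. 24 (1986),
15--17.

\bibitem[GN21]{GN21} Y. Gao and S.-C. Ng, A hyperplane restriction theorem
for holomorphic mappings and its application for the gap conjecture,
arXiv:2110.07673.

\bibitem[Gr26]{Gr26} D. Grundmeier, A note on degree estimates for proper
holomorphic maps between balls, preprint, arXiv:2612.27049.

\bibitem[Hu99]{Hu99} X. Huang, On a linearity problem for proper holomorphic
maps between balls in complex spaces of different dimensions, J.
Differential Geom. 51 (1999), 13--33.

\bibitem[Hu03]{Hu03} X. Huang, On a semi-rigidity property for holomorphic
maps, Asian J. Math. 7 (2003), 463--492.

\bibitem[HJ01]{HJ01} X. Huang and S. Ji, Mapping $\BB^n$ into $\BB^{2n-1}$,
Invent. Math. 145 (2001), 219--250.

\bibitem[HJX06]{HJX06} X. Huang, S. Ji and D. Xu, A new gap phenomenon for
proper holomorphic mappings from $\BB^n$ into $\BB^N$, Math. Res. Lett. 13
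(2006), 515--529.

\bibitem[HJY14]{HJY14} X. Huang, S. Ji and W. Yin, On the third gap for
proper holomorphic maps between balls, Math. Ann. 358 (2014), 115--142.

\bibitem[JY19]{JY19} S. Ji and W. Yin, D'Angelo conjecture in the third gap
interval, arXiv:1904.11661.

\bibitem[Me06]{Me06} F. Meylan, Degree of a holomorphic map between unit
balls from $\CC^2$ to $\CC^n$, Proc. Amer. Math. Soc. 134 (2006),
1023--1030.

\bibitem[Mu76]{Mu76} D. Mumford, Algebraic Geometry I: Complex Projective
Varieties, Springer, 1976.

\end{thebibliography}

\end{document}
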